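# Large eigenvalues from oscillating conformal factors: a short proof of the Ammann–Jammes theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammann and Jammes proved that the first positive eigenvalue of a conformally covariant elliptic operator of order $k<n$ is unbounded among the unit-volume metrics of a conformal class, provided the operator is invertible on $\mathbb S^{n-1}\times\mathbb R$. We give a one-page proof that does not need this proviso. A rapidly oscillating conformal factor $f$ affects the low eigenvalues only through the average of $f^k$, while the volume depends on the average of $f^n$. The only analytic input is that a self-adjoint elliptic operator on a closed manifold has discrete spectrum.

## 1. Statement and earlier work

### Setting

Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n$, and let $0<k<n$. For each metric $g$ in the conformal class $[g_0]$, let $P_g$ be a formally self-adjoint elliptic differential operator of order $k$ on a Euclidean or Hermitian vector bundle. Assume that, after a fibrewise isometric identification of the bundles,

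$$
P_{f^2g_0}=f^{-\frac{n+k}{2}}\,P_{g_0}\,f^{\frac{n-k}{2}}\qquad\text{for every smooth } f>0. \tag{1}
$$

Every conformally covariant elliptic operator of order $k$ and bidegree $(\frac{n-k}2,\frac{n+k}2)$ in the sense of [AJ, §2.3] gives such a family, whether or not it depends on a spin structure. Indeed, (1) is their covariance axiom for the identity map $(M,g_0)\to(M,f^2g_0)$. Examples are the Dirac operator ($k=1$), the conformal Laplacian ($k=2$), and the Paneitz and higher GJMS operators.

We use one textbook fact (see, for example, [LM, Ch. III, §5]). It is the fact already used to define the eigenvalues in question.

> **(S)** A formally self-adjoint elliptic operator of positive order on a closed manifold has an $L^2$-orthonormal basis of smooth eigensections $e_1,e_2,\dots$, with real eigenvalues $\mu_i$ satisfying $|\mu_i|\to\infty$.

Write $\lambda_1^+(g)\le\lambda_2^+(g)\le\cdots$ for the positive eigenvalues of $P_g$, and $\lambda_1^-(g)\ge\lambda_2^-(g)\ge\cdots$ for the negative ones, repeated with multiplicity. As in [AJ], statements about these numbers apply when they exist. Put

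$$
\gamma(g)=\min\{|\lambda| : \lambda\text{ is a nonzero eigenvalue of }P_g\}>0 .
$$

**Theorem 1.** *In this setting,*

$$
\sup_{g\in[g_0]}\gamma(g)\operatorname{Vol}(M,g)^{k/n}=\infty .
$$

*In particular, since $\lambda_1^+\ge\gamma$,*

$$
\sup_{g\in[g_0]}\lambda_1^+(g)\operatorname{Vol}(M,g)^{k/n}=\infty . \tag{2}
$$

### Earlier work

Ammann and Jammes [AJ, Theorem 1.3] proved (2) under two further assumptions:

- $P$ is invertible on the cylinder $\mathbb S^{n-1}\times\mathbb R$;
- $P$ is defined functorially, with coefficients continuous in the $C^k$-topology of metrics.

Their Theorems 1.1 and 1.2 are the cases of the Dirac operator and the conformal Laplacian. Their proof grows a long, asymptotically cylindrical nose on $M$ and shows that the small eigenvalues converge to those of a noncompact limit manifold. It uses Melrose's $b$-calculus, the essential spectrum of the limit, a removable-singularity lemma to identify the kernel, and cut-off estimates to prevent eigensections from escaping along the nose.

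I know of no other proof of the general theorem. Humbert, Petrides and Premoselli [HPP, (1.1)] obtain it for the positive and negative eigenvalues of all GJMS operators of order less than $n$. They do so by combining [AJ] with results of Case and Malchiodi [CaM]. Colbois and Provenzano [CP] prove a Euclidean analogue for Neumann polyharmonic operators with density, by concentrating the density at the boundary and passing to a Steklov problem.

The principle used below is classical for vibrating membranes: eigenvalues are continuous under weak-\* convergence of bounded densities. See Cox and McLaughlin [CoM] and Henrot [Hen, Ch. 9], and see [Sa] for recent work on rapidly oscillating weights. Weak limits of conformal factors also appear in work of Gursky and Pérez-Ayala [GP]. The version we need allows a kernel and a spectrum unbounded in both directions, and we prove it in full.

### What is new

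The contribution is the observation that this principle, applied to oscillating conformal factors, proves the whole Ammann–Jammes theorem. The argument takes place in one fixed $L^2$ space and uses none of the tools from [AJ] listed above. The kernel needs no separate analysis, and both extra assumptions are removed.

Section 2 is the complete proof. Section 3 is an optional refinement: the volume can be raised to any prescribed value while finitely many given eigenvalues stay almost fixed.

## 2. Proof of Theorem 1

Put $A=P_{g_0}$ and $p=n/k>1$. The measure $dv$, the $L^2$ product $(\cdot,\cdot)$ and the norm $\|\cdot\|$ always refer to $g_0$.

For a smooth function $w>0$, let $g_w=w^{2/k}g_0$. Apply (1) with $f=w^{1/k}$ and substitute $u=f^{(n-k)/2}\varphi$. This gives

$$
P_{g_w}\varphi=\lambda\varphi\iff Au=\lambda wu,
\qquad\qquad
\operatorname{Vol}(M,g_w)=\int_M w^p\,dv . \tag{3}
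$$

For smooth positive functions $w_j$, write $w_j\rightharpoonup1$ if they are uniformly bounded and

$$
\int_M w_jF\,dv\to\int_M F\,dv\qquad\text{for every }F\in L^1(M).
$$

**Lemma A (volume).** *For every $T>0$ there is a sequence $w_j\rightharpoonup1$ with $\int_M w_j^p\,dv>T$ for all large $j$.*

*Proof.* Take a chart $U$ with coordinates $x_1,\dots,x_n$. If $h:\mathbb R\to\mathbb R$ is continuous and $1$-periodic, then

$$
\int_U h(jx_1)\,F\,dv\;\longrightarrow\;\int_0^1h\,dt\cdot\int_UF\,dv\qquad\text{for every }F\in L^1(U). \tag{4}
$$

To see this, absorb the volume density into $F$, so that (4) becomes a statement about $L^1(\mathbb R^n)$. It holds for indicator functions of boxes, with error $O(1/j)$. Their span is dense and $h$ is bounded, so it holds for all $F$.

Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on a ball $B$. Choose a smooth, positive, $1$-periodic function $W$ with

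$$
\int_0^1W\,dt=1,\qquad \operatorname{Vol}(B,g_0)\int_0^1W^p\,dt>T .
$$

This is possible because $p>1$. For example, let $\rho\in C_c^\infty((0,1))$ be nonnegative with integral $1$, and set $W(t)=\frac12+\frac1{2\delta}\rho(t/\delta)$ on $[0,1]$, where $0<\delta<1$. Then $\int_0^1W^p\ge2^{-p}\delta^{1-p}\int\rho^p$, which tends to $\infty$ as $\delta\to0$.

With $W$ now fixed, define

$$
w_j=1-\chi+\chi\,W(jx_1)\quad\text{on }U,\qquad w_j=1\quad\text{outside }U .
$$

These functions are smooth, positive and bounded by $\max W$. Formula (4), applied to $h=W-1$ and $\chi F$, shows that $w_j\rightharpoonup1$. Applied to $h=W^p$ and the indicator function of $B$, it gives

$$
\int_Mw_j^p\,dv\ \ge\ \int_BW(jx_1)^p\,dv\ \longrightarrow\ \operatorname{Vol}(B,g_0)\int_0^1W^p\,dt\ >\ T.\qquad\blacksquare
$$

**Lemma B (eigenvalues).** *Let $w_j\rightharpoonup1$, and let $\lambda_j$ be a nonzero eigenvalue of $P_{g_{w_j}}$. If $\lambda_j\to\lambda\in\mathbb R$, then $\lambda$ is a nonzero eigenvalue of $A$.*

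*Proof.* By (3) there are smooth sections $u_j$ with $Au_j=\lambda_jw_ju_j$ and $\|u_j\|=1$. Let $e_i,\mu_i$ be given by (S) for $A$. Since $\lambda_j$ and $w_j$ are uniformly bounded,

$$
\sum_i\mu_i^2\,|(u_j,e_i)|^2=\|Au_j\|^2\le C^2
$$

with $C$ independent of $j$. So, for each $R>0$, every $u_j$ lies within $C/R$ of the unit ball of the finite-dimensional space $\operatorname{span}\{e_i:|\mu_i|\le R\}$. The sequence is therefore precompact in $L^2$. After passing to a subsequence, $u_j\to u$ in $L^2$, with $\|u\|=1$.

Choose $i$ with $(u,e_i)\ne0$. Since $A$ is formally self-adjoint,

$$
\mu_i\,(u_j,e_i)=(Au_j,e_i)=\lambda_j\,(w_ju_j,e_i). \tag{5}
$$

We have $(u_j,e_i)\to(u,e_i)$. Because $w_j\rightharpoonup1$, we also have

$$
(w_ju_j,e_i)=\big(w_j(u_j-u),e_i\big)+\int_Mw_j\langle u,e_i\rangle\,dv\ \longrightarrow\ (u,e_i)\neq0 .
$$

Since $\lambda_j\neq0$, the right side of (5) is nonzero for large $j$. Hence $\mu_i\ne0$. Letting $j\to\infty$ in (5) gives $\lambda=\mu_i$. $\blacksquare$

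**Conclusion.** Fix $T>0$ and take $w_j$ from Lemma A. Then $\gamma(g_{w_j})\ge\frac12\gamma(g_0)$ for all large $j$. Otherwise a subsequence of nonzero eigenvalues would converge to a number of modulus at most $\frac12\gamma(g_0)$, contradicting Lemma B. By (3), for large $j$,

$$
\gamma(g_{w_j})\operatorname{Vol}(M,g_{w_j})^{k/n}\ \ge\ \tfrac12\,\gamma(g_0)\,T^{k/n}.
$$

Since $T$ is arbitrary, Theorem 1 follows. $\blacksquare$

## 3. A refinement: prescribing the volume

The same two lemmas, together with standard perturbation theory, control all the low eigenvalues.

**Theorem 2.** *Let $U\subset M$ be open and nonempty, and let $T\ge\operatorname{Vol}(M,g_0)$. There are smooth metrics $\hat g_j\in[g_0]$, equal to $g_0$ outside $U$ and of volume exactly $T$, such that*

$$
\lambda_i^\pm(\hat g_j)\to\lambda_i^\pm(g_0)\qquad(j\to\infty)
$$

*for every index and sign for which $\lambda_i^\pm(g_0)$ exists.*

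*Proof.* Carry out the construction of Lemma A in a chart contained in $U$, and put

$$
w_{j,t}=1+t(w_j-1),\qquad 0\le t\le1 .
$$

For every choice of $t_j\in[0,1]$ we still have $w_{j,t_j}\rightharpoonup1$. By (3), the metric with weight $w_{j,t}$ has the same eigenvalues, with multiplicity, as the operator

$$
A_{j,t}=w_{j,t}^{-1/2}\,A\,w_{j,t}^{-1/2}.
$$

Let $b>0$ lie outside the spectrum of $A$, and choose $0<a<\min\{b,\gamma(g_0)\}$. For all large $j$, no $A_{j,t}$ with $0\le t\le1$ has an eigenvalue in $(0,a]\cup\{b\}$. Otherwise Lemma B, applied along a subsequence, would give a nonzero eigenvalue of $A$ in $[0,a]\cup\{b\}$.

Fix such a $j$, and complexify the bundle if it is real. The elliptic operators $A_{j,t}$ are self-adjoint with common domain $H^k$, and they depend continuously on $t$ as bounded maps $H^k\to L^2$. Their spectra avoid the circle $\Gamma\subset\mathbb C$ with diameter $[a,b]$. Hence the spectral projections

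$$
\frac1{2\pi \mathrm i}\oint_\Gamma(z-A_{j,t})^{-1}\,dz
$$

are norm-continuous in $t$, and so have constant rank (cf. [K, Ch. IV, §3]). Thus, for large $j$ and all $t$, the operators $A_{j,t}$ and $A_{j,0}=A$ have the same number of eigenvalues in $(0,b)$.

Take $b=\lambda_i^+(g_0)\pm\varepsilon$ with $\varepsilon>0$ small. It follows that the $i$-th positive eigenvalue of $A_{j,t}$ tends to $\lambda_i^+(g_0)$, uniformly in $t$. Replacing $A$ by $-A$ gives the same conclusion for the negative eigenvalues.

Finally, $\int_Mw_{j,t}^p\,dv$ is continuous in $t$. It is at most $T$ at $t=0$, and for large $j$ it exceeds $T$ at $t=1$. Choose $t_j$ where it equals $T$, and set $\hat g_j=w_{j,t_j}^{2/k}\,g_0$. $\blacksquare$

## 4. Remarks

1. **The hypothesis $k<n$.** It is used only to choose $W$, and it cannot be dropped. The Laplacian on $\mathbb S^2$ satisfies (1) with $k=n=2$, and Hersch [Her] proved that $\lambda_1^+\cdot\operatorname{Area}\le8\pi$.

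2. **Other operators.** Section 2 uses only formal self-adjointness, (1) and (S). It therefore applies unchanged to twisted and $\mathrm{spin}^c$ Dirac operators. It also applies to formally self-adjoint elliptic pseudodifferential operators of any real order $k\in(0,n)$ that satisfy (1).

3. **Scope.** Theorem 1 contains Theorems 1.1, 1.2 and 1.3 of [AJ]. That paper reaches them through a convergence theorem for its particular long-nosed metrics (Theorem 4.1), and it conjectures that invertibility on the cylinder is automatic. The present argument bypasses both statements and makes no claim about either.
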